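\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Levy}{\mathsf{Levy}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\nxt}{\mathsf{next}}

\title{Paying the Miner One Block Later:\\ Transaction Fee Mechanisms That Resist Both\\ Collusion and Off-Chain Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) should be simple for users, simple for miners, resistant to miner--user collusion, and immune to auctions that the miner runs off-chain. For a single block, \citet{GTW24} show that these four properties are incompatible. \citet{CS23} show that two of them already conflict when the block is finite.

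We show that all four can be achieved if a user who is left out of a block has any positive probability of still wanting to get into the next one. Our mechanism posts a price, burns all payments, and charges each miner a levy for every new transaction in the \emph{next} block. It uses no encryption, timestamps, or evidence of censorship.

With unlimited supply, users face exactly EIP-1559. If each user privately knows whether he can wait, the four properties hold exactly at every base fee, even if values are arbitrarily correlated or known to the miner. When values are public, one compliant miner at the end of a chain of any length makes this the only equilibrium outcome. With finite blocks, i.i.d.\ regular values, and users who do not know in advance whether they can wait, a lottery version has all four properties at every price above the monopoly reserve. At lower prices the miner's off-chain gain is exponentially small in the block size.

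Finally, we prove that patience does not help if miners are paid immediately, and that our levy for unlimited supply is the smallest possible. Our coalitions and off-chain auctions involve only users who have already arrived. We prove that exact guarantees cannot be extended to coalitions with later users.
\end{abstract}

\section{Introduction}

Each block of a blockchain is assembled by an untrusted miner, and a transaction fee mechanism (TFM) fixes the rules under which she works. Ethereum's TFM, EIP-1559, posts a base fee $p$, serves the users who are willing to pay it, and burns the proceeds. As long as these users fit in the block, no user, miner, or coalition of the two gains by tampering with the bids \citep{Rou21}.

\citet{GTW24} point out that the miner has another option. She can commit to censor everyone who does not pay her on the side. Since she earns nothing from an included transaction, the threat costs her nothing, and she can act as a monopolist. They call a TFM \emph{off-chain influence proof} if no off-chain mechanism raises the miner's revenue.

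\paragraph{What is known to be impossible.}
\citet{GTW24} show that no nontrivial TFM is on-chain simple (for users and for the miner), off-chain influence proof, and strongly collusion proof, even with unlimited supply. They suggest dropping collusion proofness and running a cryptographic auction in which the miner sets a monopoly reserve. Their follow-up \citep{GTW25} shows that without cryptography, a simple and off-chain influence proof TFM must know the prior, and cannot be deterministic if blocks are finite. Separately, \citet{CS23} show that with finite blocks, simplicity for users is incompatible with collusion proofness. These results seem to leave a designer with a choice between a miner who deviates off-chain and a protocol that collects the monopoly price for her.

All of these results treat a block in isolation. A censored user disappears, and the miner's reward is fixed once her block is built. On a real chain some censored users try again, and the protocol is free to pay the miner later. We show that these two facts together remove the conflict.

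\paragraph{The successor levy.}
The obvious way to discourage censorship is to pay the miner for each transaction she includes. This fails because she also collects the payment on fake transactions, and on users who value inclusion below the base fee. We propose the following rule instead.
\begin{quote}
\emph{Deduct $s$ from the miner's reward for each new transaction in the next block.}
\end{quote}
Most of those transactions have nothing to do with her. She cannot affect them, so for her they are a lump sum. The rest belong to users whom she left out and who were willing to pay $p$. The levy therefore acts as a subsidy for including exactly these users, and it pays nothing for fakes or for users with lower values. The protocol never has to decide who was censored.

It is less clear why the levy should protect a user who cannot wait, since censoring him costs the miner nothing. The reason is that she cannot tell him from a user who can wait. The latter can ignore her and pay $p$ in the next block, so she must offer him an equally good deal. The former can take the same deal, unless it involves being served late. But late service is what triggers the levy. An arbitrarily small share of patient users thus protects everyone.

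\paragraph{Scope.}
Let $\beta$ be the probability that a user who is left out can wait another block. The one-shot model is the case $\beta=0$, so our results for $\beta>0$ do not contradict the theorems above. As in those papers, each miner builds one block, the base fee is exogenous, and the miner deals with the users present at her block. The last assumption matters more here than in the one-shot model, because a miner who pays the levy would like to keep later users away. Section~\ref{sec:imp} shows that this is unavoidable, and how far it can be mitigated.

\paragraph{Results and Paper Structure.}
Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:model} and~\ref{sec:defs} extend the model and definitions of \citet{GTW24} to a sequence of blocks. Our results are as follows.
\begin{itemize}
\item With unlimited supply, EIP-1559 with a levy has all four properties, for coalitions of any size and at any base fee (Theorem~\ref{thm:main}). The protocol needs only an upper bound on values and a lower bound on $\beta$. The miner may know all values and may write contracts that bind users for several blocks.
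\item When values are public, compliance propagates backward. If the last miner of a chain complies, then every equilibrium gives the EIP-1559 outcome in every block, however long the chain is (Theorem~\ref{thm:unique}).
\item With capacity $k$ and arbitrary congestion, a posted price with a lottery and a levy is on-chain simple and collusion proof against the miner and one user. It is exactly off-chain influence proof if the price is at least the monopoly reserve, and approximately so, with exponentially small error, otherwise (Theorem~\ref{thm:finite}). At the market-clearing price it obtains a $1-1/(2\sqrt{k})$ fraction of the optimal welfare (Corollary~\ref{cor:welfare}).
\item Neither immediate payment of the miner nor collusion proofness with later users is compatible with the four properties (Theorem~\ref{thm:imp}), and no reward rule can use a smaller penalty than ours (Proposition~\ref{prop:size}). With Poisson arrivals, one can allow coalitions with later users and still cut the miner's off-chain gain from linear in the number of users to a constant (Proposition~\ref{prop:poisson}).
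\end{itemize}

\subsection{Related work}

\paragraph{Transaction fee mechanism design.}
The desiderata come from \citet{Rou21}, \citet{CS23} and \citet{GTW24}. \citet{CRS24} and \citet{GY24} extend the finite-block impossibility to another notion of collusion. \citet{CS23} escape their impossibility by assuming that offending bids may cost their sender in future blocks. We also use future blocks, but to make censorship costly.

Posted prices with random selection were studied by \citet{FMPS21} and \citet{SCW23}. The latter show that this rule is simple and resists collusion with one user when a multi-party computation among many miners prevents censorship. Our finite-block mechanism uses the same rule. It replaces the multi-party computation with the levy, and adds off-chain influence proofness. Rewards that depend on other blocks appear in \citet{BEOS19}, where fees are averaged over blocks to discourage fake bids. We are not aware of earlier work that charges a miner for the contents of her successor's block.

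\paragraph{Patient users and censorship.}
\citet{Nis23} and \citet{PS24} study prices set by a sequence of monopolist miners when unserved users wait, and \citet{BN25} study the welfare of EIP-1559 with patient users. Censorship can also be fought by giving several parties a say in each block, through concurrent proposers or inclusion lists \citep{FPR23,GHR25,SMT25,SH26}. In our model each miner keeps full control of her block.

\paragraph{Broader literatures.}
Screening buyers by delivery time is the subject of the FedEx problem \citep{FGKK16}, and Lemma~\ref{lem:key} uses the same kind of imitation constraint. The observation that a private trait which is independent of beliefs blocks the surplus extraction of \citet{CM88} goes back to \citet{Nee04}. Theorem~\ref{thm:unique} is an unraveling argument in the style of \citet{Dia71}, which here leads to the competitive price.

\section{Preliminaries}\label{sec:prelim}

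Values lie in $[0,H]$. For a distribution $F$ with positive density $f$ on $[0,H]$, the \emph{virtual value} is $\phi(v)=v-(1-F(v))/f(v)$. We call $F$ \emph{regular} if $\phi$ is nondecreasing. A price $p$ is then at least the \emph{monopoly reserve} when $\phi(p)\ge0$. Conditioning on $v\ge p$ does not change $\phi$ on $[p,H]$, and $\E[\phi(v)\mid v\ge p]=p$. We use the following form of a lemma of \citet{Mye81}.

\begin{lemma}\label{lem:myerson}
Let $0\le a<H$, $X:[a,H]\to[0,1]$ and $U:[a,H]\to\mathbb{R}$.
\begin{enumerate}
\item If $U(v)\ge U(v')+(v-v')X(v')$ for all $v,v'$, then $U(v)=U(a)+\int_a^v X(z)\,dz$.
\item If this inequality holds for all $v\ge v'$, and $U(a)\ge0$, then $\E[vX(v)-U(v)]\le\E[\phi(v)X(v)]$, where $v$ is drawn from $F$ conditioned on $v\ge a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $U$ is convex and Lipschitz, and $X(v)$ is a subgradient at $v$. In the second, $U$ is nondecreasing with $U'\ge X$ almost everywhere, so $U(v)\ge\int_a^vX$. Now take expectations and exchange the integrals.
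\end{proof}

We also use the inequality of \citet{Hoe63}: if $Z$ is a sum of $n$ independent mean-zero variables, each in an interval of length $B$, then $\Pr[Z\le-x]\le\exp(-2x^2/(nB^2))$ for $x\ge0$.

\section{Model of Transaction Fee Mechanisms}\label{sec:model}

\subsection{Formal Model}

\paragraph{Users.}
There are blocks $t=1,2,\dots$, each built by a different miner. Before each block a set of users arrives, whose size has finite expectation. User $i$ has a value $v_i\in[0,H]$ and owns one transaction. The transaction does not exist before he arrives, and only he can bid for it. Anyone can also create \emph{fake} transactions, which have no value. Arrivals and values do not depend on play. Unless we say otherwise, they may be correlated in any way, within and across blocks.

Fix $\beta\in(0,1)$. Each user $i$ has a coin $r_{i,t}\in\{0,1\}$ for each block $t$. It equals $1$ with probability $\beta$, independently of everything else. A user is \emph{pending} from his arrival until he is served or expires. He is \emph{served} if his transaction is executed while he is pending. If he is pending at block $t$ and is not served there, then he stays pending if $r_{i,t}=1$, and expires otherwise. His utility is $v_i\cdot\ind{i\text{ is served}}$ minus all of his payments.

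We consider two timings. An \emph{informed} user sees $r_{i,t}$ at the start of block $t$. We call him \emph{relaxed} if it is $1$ and \emph{urgent} if it is $0$. An \emph{uninformed} user sees $r_{i,t}$ only after block $t$. At the start of a block, the miner and the pending users share a prior over everything but the current and future coins. Users know their values and may have further private signals. The prior may be a point mass, in which case the miner knows all values.

\begin{definition}[Transaction Fee Mechanism]
A TFM with capacity $k\in\mathbb{N}\cup\{\infty\}$ has three parts.
\begin{enumerate}
\item A \emph{block-building process}. The miner supplies an advice and a \emph{list}, which consists of some of the submitted bids together with her own fakes. Based on this input and the chain so far, the process executes at most $k$ listed transactions and sets their fees. It may be randomized. The input and the outcome are added to the chain.
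\item A \emph{reward rule} with \emph{window} $w\ge0$. The reward of miner $t$ is a function of blocks $1,\dots,t+w$. The TFM \emph{settles immediately} if $w=0$.
\item \emph{Prescribed strategies}. A user's prescribed bids depend on his value, his current coin if he sees it, his past bids, and the chain. A miner \emph{complies} if she gives a fixed advice, lists every submitted bid, and adds no fakes.
\end{enumerate}
The miner's utility is her reward, plus off-chain transfers, minus the fees on her fakes.
\end{definition}

As in \citet{GTW24}, the capacity limits the number of executed transactions and not the length of the list. Our mechanisms are in the plaintext model, where the miner sees the bids before she chooses her list.

\begin{definition}[Off-Chain Mechanism]
An \emph{off-chain mechanism with horizon $\ell\ge0$} is a game, to which miner $t$ commits, among the users pending at block $t$. As a function of their messages and of the chain through block $t+\ell$, it determines her input to block $t$, the participants' bids in blocks $t,\dots,t+\ell$, and transfers of either sign. Each user may abstain. He then makes no transfer and bids as he likes, although miner $t$ may censor him.

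While the mechanism runs, a user's coins are revealed only through his messages and bids. Later users and later miners follow the prescribed strategies, and so does everyone after block $t+\ell$.
\end{definition}

The off-chain mechanisms of \citet{GTW24} are those with $\ell=0$. A positive horizon lets the miner also control what participants do in later blocks.

\subsection{Example: The Levy Mechanism}

\begin{definition}[Levy Mechanism]
Let $0<p<H$, $s\ge0$ and $w\ge1$. The TFM $\Levy(p,k,s,w)$ is defined as follows.
\begin{itemize}
\item There is no advice. A bid is a request to be served at price $p$.
\item If at most $k$ transactions are listed, all are executed. Otherwise a uniformly random set of $k$ of them is executed.
\item Each executed transaction pays $p$, which is burned.
\item Miner $t$ receives $R-sM_t$. Here $R$ is a constant, and $M_t$ is the number of transactions that are listed in at least one of blocks $t+1,\dots,t+w$ but not in block $t$.
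\item A user is \emph{eligible} if $v_i\ge p$. An eligible user is prescribed to bid in every block while he is pending. Other users submit nothing.
\end{itemize}
\end{definition}

For $k=\infty$ and $s=0$ this is the idealized EIP-1559. To see the effect of the levy, let $p=2$ and $\beta=1/2$, and take one informed user whose value is known to be $10$. Suppose that the miner demands an entry fee of $8$. He pays if he is urgent and waits for the next block if he is relaxed. Under EIP-1559 she gains $4$ in expectation. With $s=8$ she also loses $4$ in expectation, and the attack is worthless.

\begin{remark}[Funding]
The levy can be secured by a deposit, and it need not reduce miners' total income. The protocol can pay the levy of miner $t$ to miner $t+w+1$. The amount is fixed before that miner acts, so it does not affect her incentives.
\end{remark}

\section{Simplicity Definitions}\label{sec:defs}

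\begin{definition}\label{def:four}
Fix a block $t$ and a history. In each item, agents who are not mentioned follow the prescribed strategies.
\begin{enumerate}
\item \emph{(On-Chain User Simple)} Whatever the other users bid in block $t$, the prescribed strategy gives each pending user nonnegative expected utility. It is optimal among all of his strategies for this and later blocks.
\item \emph{(On-Chain Miner Simple)} After seeing the bids, miner $t$ maximizes her expected utility by complying.
\item \emph{($c$-Strongly Collusion Proof)} Take any coalition of miner $t$ and at most $c$ users pending at block $t$, who share their information and see all bids. No joint deviation, in this or later blocks, raises the expected sum of their utilities.
\item \emph{(Off-Chain Influence Proof with Horizon $\ell$)} No off-chain mechanism with horizon $\ell$ has a Bayes--Nash equilibrium (BNE) of the users in which miner $t$ gets higher expected utility than under the prescribed strategies.
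\end{enumerate}
A TFM has one of these properties if it holds at every block along the prescribed path of play. We call the excess in item~4 the miner's \emph{off-chain gain}.
\end{definition}

\begin{remark}[Comparison with Previous Desiderata]
For $\beta=0$ and $w=\ell=0$ these are the properties of \citet{GTW24}, with collusion proofness in the stronger ex post form of \citet{CS23}. We also follow \citet{CS23} in assuming that a user gets no value from his fakes, so he cannot enter one transaction in a lottery twice. This matters only for finite $k$.
\end{remark}

\section{Evaluating the Levy Mechanism}\label{sec:eval}

Write $g_i=(v_i-p)^+$ for the surplus of user $i$ at price $p$.

\subsection{Unlimited Supply}

In this subsection $k=\infty$ and users are informed. For off-chain mechanisms with horizon $\ell$, define
\[
\bar v=\begin{cases}H-p&\text{if }\ell=0,\\ H&\text{if }\ell\ge1,\end{cases}
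\qquad\qquad
s^*=\frac{1-\beta}{\beta}\,\bar v .
\]

\begin{theorem}\label{thm:main}
Let $w\ge\ell+1$ and $s\ge s^*$. For every arrival process, every prior and every history, $\Levy(p,\infty,s,w)$ is on-chain user simple, on-chain miner simple, $c$-strongly collusion proof for all $c$, and off-chain influence proof with horizon $\ell$. Under the prescribed strategies, every eligible user is served on arrival at price $p$.
\end{theorem}

The main step does not involve the reward rule. It says that a miner can earn money off-chain only by serving some users late.

\begin{lemma}\label{lem:key}
Fix an off-chain mechanism for block $t$ with horizon $\ell$, and a BNE. Let $\Pi$ be the miner's net off-chain receipts minus the fees on her fakes. Let $J$ be the number of eligible users pending at block $t$ who are served after block $t$. Then $\E[\Pi]\le s^*\,\E[J]$.
\end{lemma}
\begin{proof}
All sums range over the users pending at block $t$. Let $u_i$ be the realized utility of user $i$. Call an executed transaction \emph{wasted} if the miner or one of these users pays for it and it serves nobody. Off-chain transfers cancel, and each executed transaction burns $p$. Hence
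\begin{equation}\label{eq:account}
\Pi=\sum_i(g_i-u_i)-\Lambda,
\qquad
\Lambda=\sum_i\bigl(g_i-(v_i-p)\ind{i\text{ is served}}\bigr)+p\cdot\#\{\text{wasted}\}\ \ge\ 0 .
\end{equation}

Fix a user $i$, and condition on everything he knows at the start of block $t$ except $r_{i,t}$. Let $u^1$ and $u^0$ be his expected utilities when he is relaxed and when he is urgent. If $v_i\le p$, then both are at least $0=g_i$, since he can abstain and submit nothing.

Now let $v_i>p$, and let $b$ be the probability that he is served after block $t$, given that he is relaxed. We claim that
\begin{equation}\label{eq:twin}
u^1\ge g_i\qquad\text{and}\qquad u^0\ge u^1-\bar v\,b .
\end{equation}
For the first inequality, a relaxed user can abstain, sit out block $t$, and be served at price $p$ in block $t+1$.

For the second, let the urgent user behave exactly as the relaxed user would through block $t+\ell$, and then stop. His coin is independent of everyone else's information, and nobody else sees it. So the messages, bids, executions and payments through block $t+\ell$ have the same joint distribution as when he is relaxed. He falls short of the relaxed user in two events only. If the relaxed user would be served in one of blocks $t+1,\dots,t+\ell$, he makes the same payments but misses the value $v_i\le H$. If the relaxed user would still be pending at block $t+\ell+1$, he misses the surplus $g_i\le H-p$. These events are disjoint and have total probability $b$, and the first is empty when $\ell=0$. This proves \eqref{eq:twin}.

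It follows that
\[
g_i-\bigl(\beta u^1+(1-\beta)u^0\bigr)\ \le\ (1-\beta)\,\bar v\,b\ =\ s^*\cdot\beta b .
\]
An urgent user is never served after block $t$, so $\beta b$ is the probability that $i$ is counted in $J$. Summing over users and using \eqref{eq:account} gives
\begin{equation}\label{eq:slack}
\E[\Pi]\le s^*\,\E[J]-\E[\Lambda],
\end{equation}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When miners comply, no strategy gives user $i$ more than $g_i$, and the prescribed strategy gives exactly $g_i$. This is on-chain user simplicity.

Let $A$ be the number of eligible users who arrive at blocks $t+1,\dots,t+w$. Each of them is listed on arrival and cannot appear in block $t$. So $M_t\ge A$ whatever miner $t$ and the pending users do, with equality under the prescribed strategies. A coalition of the miner and a set $S$ of pending users therefore gets at most $R-sA+\sum_{i\in S}g_i$, and it gets exactly this by not deviating. This is strong collusion proofness. The case $S=\emptyset$ is on-chain miner simplicity.

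Finally, take an off-chain mechanism and a BNE. A user counted in $J$ is not listed in block $t$, since otherwise he would have been served there. He is served by block $t+\ell+1\le t+w$. Hence $M_t\ge A+J$, and by Lemma~\ref{lem:key} the off-chain gain is at most $\E[\Pi]-s\,\E[J]\le0$.
\end{proof}

\begin{remark}[Robustness]
The proof tolerates three changes to the model.
\begin{enumerate}
\item Users may have different probabilities $\beta_i\ge\beta$ of being relaxed, because $(1-\beta_i)\bar v\le s^*\beta_i$.
\item A returning user who is again relaxed may be willing to postpone his bid. One with $v_i>p$ still bids when he is urgent, which has probability $1-\beta$. So $s\ge s^*/(1-\beta)$ suffices however he breaks the tie.
\item Let $\ell=0$, and suppose that waiting lowers a relaxed user's value by at most $\varepsilon$. The first inequality in \eqref{eq:twin} becomes $u^1\ge g_i-\varepsilon$, and the off-chain gain is at most $\varepsilon$ per pending user.
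\end{enumerate}
\end{remark}

\subsection{One Compliant Miner Suffices}

Theorem~\ref{thm:main} shows that a miner complies if she expects her successors to comply. One may worry that miners could also all extort, each counting on the next to do the same. We now show that one compliant miner in the future rules this out, although users may be very unlikely to last until her block.

Consider a chain that ends at block $T$, with $k=\infty$ and informed users. Miner $T$ complies. Every other miner may commit to any off-chain mechanism with horizon $0$ for which the users have an equilibrium. Nobody else is assumed to follow a prescribed strategy, and only the current miner and the pending users act in a block. At the start of each block, the past and the values of the pending users are public, so each block begins a subgame. To avoid ties, assume that no value equals $p$.

\begin{theorem}\label{thm:unique}
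Let $s>\frac{1-\beta}{\beta}(H-p)$. In every subgame perfect equilibrium of $\Levy(p,\infty,s,1)$, and at every block, the executed transactions are almost surely exactly those of the eligible pending users. Each pending user $i$ has expected utility $g_i$, whether he is relaxed or urgent.
\end{theorem}
\begin{proof}
We prove the claim at every history, by backward induction. At block $T$, eligible users strictly prefer to bid, and nobody wants to pay $p$ for any other transaction.

Suppose that the claim holds for all blocks after $t$. An eligible user who is left out of block $t$ and stays pending is then served in block $t+1$, at an expected total price of $p$. An ineligible one is never served and has expected utility $0$. Lemma~\ref{lem:key} with $\ell=0$ uses nothing else about later blocks, so \eqref{eq:twin} and \eqref{eq:slack} hold, as does \eqref{eq:account} in expectation. Moreover $M_t=A+J$, where $A$ is the number of eligible arrivals at block $t+1$. The miner thus maximizes $\E[\Pi]-s\,\E[J]$.

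She can guarantee a value arbitrarily close to $0$. Let her list every bid, and offer a rebate $\varepsilon>0$ on each executed transaction, where $\varepsilon<p$ and $\varepsilon<|v_i-p|$ for all pending users $i$. Eligible users then strictly prefer to bid now, and any other bid loses money. So $J=0$, and $\Pi$ is at least $-\varepsilon$ times the number of pending users.

In equilibrium, \eqref{eq:slack} therefore gives
\[
0\ \le\ \E[\Pi]-s\,\E[J]\ \le\ -(s-s^*)\,\E[J]-\E[\Lambda].
\]
Hence $J=\Lambda=0$ almost surely, and $\E[\Pi]=0$. Since $\Lambda=0$, every eligible user is served and nothing else is executed. Since $J=0$, they are all served in block $t$. Now $b=0$ in \eqref{eq:twin}, so every user has expected utility at least $g_i$ for both values of his coin. By \eqref{eq:account} and $\E[\Pi]=0$, all of these bounds are equalities.
\end{proof}

Without the levy the conclusion fails badly. Each miner before $T$ can charge each eligible user an entry fee just below $g_i$. The urgent users pay it, so in every equilibrium she earns at least a $1-\beta$ fraction of the total surplus.

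\subsection{Finite Blocks}

We now turn to finite $k$, with $w=1$ and $\ell=0$. In this subsection users are uninformed. Values are private and i.i.d.\ from a regular distribution $F$, independently of the numbers of arrivals. These numbers are arbitrary, so a block may be congested to any degree. The set of pending users is public. We assume that an ineligible user, who has nothing to wait for, leaves after his first block. Put
\[
\kappa=p-\phi(p)>0,\qquad B=H-\phi(p)=(H-p)+\kappa .
\]
For every eligible user, $\phi(v_i)-p$ lies in $[-\kappa,\,H-p]$.

\begin{theorem}\label{thm:finite}
Let $s\ge B/\beta$. Then $\Levy(p,k,s,1)$ is on-chain user simple, on-chain miner simple, and $1$-strongly collusion proof. If $\phi(p)\ge0$, it is also off-chain influence proof with horizon $0$. For every $p$, the miner's off-chain gain is at most $kB\exp(-2kp^2/B^2)$.
\end{theorem}

When $\phi(p)\ge0$, the choice $s=H/\beta$ suffices. The restriction to one colluding user is to be expected: for finite blocks in the one-shot model, \citet{SCW23} rule out two colluding users even under multi-party computation.

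The new difficulty is that the miner can hurt users without censoring them, by crowding the lottery with fakes. The levy does not see this. We show that the burn on the fakes pays for any gain.

To couple different runs, give every transaction an independent uniform priority in every block, and execute the $k$ listed transactions of highest priority. Call the other listed transactions \emph{losers}. We use the following fact repeatedly.
\begin{itemize}
\item[$(*)$] Adding one transaction to a list removes no loser and adds at most one.
\end{itemize}

Let $N$ be the set of eligible users pending at block $t$. Fix all coins, later arrivals and later priorities, and suppose that everyone follows the prescribed strategies after block $t$. For $D\subseteq N$, let $\Sigma(D)$ be the set of users in $N$ who are ever served, if $D$ is the set of those served in block $t$.

\begin{lemma}\label{lem:stable}
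For $j\in N\setminus D$, almost surely $\Sigma(D)\subseteq\Sigma(D\cup\{j\})$, and the two sets differ by at most one user.
\end{lemma}
\begin{proof}
For $\tau\ge t$, consider the eligible users who have arrived by block $\tau$ and have not been served by the end of it. We claim that this set in the run from $D$ consists of the same set in the run from $D\cup\{j\}$, plus at most one extra user. This holds for $\tau=t$.

Suppose that it holds for $\tau$. Both runs use the same coins. If there is no extra user, or he has expired, then block $\tau+1$ has the same list in both runs. Otherwise the first list has one extra transaction, and by $(*)$ it has the same losers plus at most one. In both cases the claim holds for $\tau+1$. Almost surely every user in $N$ is eventually served or expires, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\emph{User simplicity.} An ineligible user can never get positive utility. For an eligible user $i$, fix the other bids in block $t$, the coins, the arrivals and the priorities. Consider the reference run in which $i$ submits nothing. Let $\tau$ be the first block in which his transaction would win if it were added to the reference list.

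Under the prescribed strategy he loses before block $\tau$, which does not change who else wins. So he gets $g_i$ if he lasts until block $\tau$, and $0$ otherwise. Under any other strategy, $(*)$ and induction show that until he is served, each list contains the reference list. So he cannot be served before block $\tau$, and he cannot do better.

\emph{Miner simplicity and collusion.} Each eligible user whom the miner does not list returns with probability $\beta$ and is counted in $M_t$. So he costs her $s\beta\ge B$ in expectation. No deviation brings $M_t$ below its prescribed value, which is the number of eligible arrivals at block $t+1$. This gives miner simplicity.

Now let the miner collude with a user $i$. Leaving out another eligible user costs at least $B\ge g_i$, which is at least what $i$ can gain. Every other deviation consists of adding fakes and of bidding or not bidding for $i$'s transaction. User $i$ could do these things alone, so by user simplicity they do not help.

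\emph{Off-chain influence proofness.} Fix an off-chain mechanism and a BNE. Along the prescribed path, the chain reveals only who is eligible. So the values of the pending users are independent, with distribution $F$ for new users and $F$ conditioned on $v\ge p$ for returning users.

Let $X_i(v)$ be the probability that user $i$ with value $v$ is ever served, and let $U_i(v)$ be his expected utility. He can abstain, and he can imitate any lower value, both in the mechanism and in later blocks. By Lemma~\ref{lem:myerson}, his expected total payment, on-chain and off-chain, is at most $\E[\phi(v_i)X_i(v_i)]$. Of all these payments, $p$ is burned for each executed transaction. Let $C\subseteq N$ be the set of eligible users who are not listed in block $t$. The off-chain gain is then at most the expectation of
\[
\sum_{i\text{ pending}}(\phi(v_i)-p)\,\ind{i\text{ is served}}\ -\ p\cdot\#\{\text{fakes executed in block }t\}\ -\ s\beta|C| .
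\]

Let $O$ be the set of listed transactions that do not belong to users in $N$, and put $\theta=\min(p,\kappa)$. An executed member of $O$ contributes at most $-\theta$. Indeed, a fake contributes $-p$, and an ineligible user contributes $\phi(v_i)-p\le-\kappa$ by regularity. For fixed values and a fixed list, define
\[
W=\sum_{i\in N}(\phi(v_i)-p)\,\ind{i\text{ is served}},
\qquad
\Phi(C,O)=\E[W]-\theta\,\E[\#\{\text{executed members of }O\}]-s\beta|C| ,
\]
where the expectations are over priorities, coins and later arrivals. The list is chosen before any of these is seen. So the gain is at most the expectation, over values, of $\sup_{C,O}\Phi(C,O)$. We bound this in three steps.

\emph{Step 1: censoring does not help.} Add a user $j\in C$ to the list. The number of executed members of $O$ does not go up. The set of users in $N$ who are served in block $t$ gains at most one member and loses at most one. By Lemma~\ref{lem:stable}, the first change adds at most one user to $\Sigma$, and the second removes at most one. So $W$ falls by at most $\kappa+(H-p)=B$. The last term of $\Phi$ rises by $s\beta\ge B$. Repeating this gives $\Phi(C,O)\le\Phi(\emptyset,O)$.

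\emph{Step 2: crowding rarely helps.} Let $n=|N|$, $m=|O|$ and $Z=\sum_{i\in N}(\phi(v_i)-p)$. If $n=0$ or $n+m\le k$, then $O$ displaces nobody and $\Phi(\emptyset,O)\le\Phi(\emptyset,\emptyset)$. So assume otherwise. Each listed transaction is executed in block $t$ with probability $q=k/(n+m)$. In expectation, $mq$ members of $O$ are executed, and they displace $d=\min(n,k)-nq$ users of $N$. If $n\ge k$ then $d=mq$. If $n<k$ then $d=n(n+m-k)/(n+m)\le mq\cdot n/k$. In both cases
\[
mq\ \ge\ \frac dn\,\max(n,k).
\]
By symmetry, all users in $N$ have the same probability $x_m$ of ever being served, so $\E[W]=x_mZ$. By Lemma~\ref{lem:stable}, $0\le n(x_0-x_m)\le d$. Therefore
\begin{equation}\label{eq:crowd}
\Phi(\emptyset,O)-\Phi(\emptyset,\emptyset)\ =\ -(x_0-x_m)Z-\theta mq\ \le\ \frac dn\,\bigl(-Z-\theta\max(n,k)\bigr)^+ .
\end{equation}

\emph{Step 3: averaging over values.} Given $N$, the values of its members are i.i.d.\ from $F$ conditioned on $v\ge p$, and $x_0$ does not depend on them. So $Z$ has mean zero, and so does $\Phi(\emptyset,\emptyset)=x_0Z$.

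Note that $-Z\le\kappa n$. If $\phi(p)\ge0$, then $\theta=\kappa$, and the right side of \eqref{eq:crowd} is zero. The off-chain gain is then at most $0$. Otherwise $\theta=p$. Since $d\le k$ and $\kappa\le B$, the right side of \eqref{eq:crowd} is at most $kB\cdot\ind{Z<-p\max(n,k)}$. By Hoeffding's inequality, this event has probability at most
\[
\exp\Bigl(-\frac{2p^2\max(n,k)^2}{nB^2}\Bigr)\ \le\ \exp\Bigl(-\frac{2kp^2}{B^2}\Bigr). \qedhere
\]
\end{proof}

The lottery loses little when the price clears the market on average. By \emph{welfare} we mean the total value of the served users.

\begin{corollary}\label{cor:welfare}
Suppose that $n>k$ users arrive at each block, and that $n(1-F(p))=k$. Over any number of blocks, the expected welfare of the mechanism is at least a $1-1/(2\sqrt k)$ fraction of that of the best schedule in hindsight.
\end{corollary}
\begin{proof}
Let $\mu=\E[v\mid v\ge p]$. Over $T$ blocks, any schedule has welfare at most $Tkp+\sum_i(v_i-p)^+$, whose expectation is $Tk\mu$. The mechanism serves at least $\min(Y,k)$ users per block, where the number $Y$ of eligible arrivals has mean $k$ and variance at most $k$. We have $\E[\min(Y,k)]=k-\E|Y-k|/2\ge k-\sqrt k/2$. Each served user has expected value $\mu$, because the lottery ignores values.
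\end{proof}

If the expected demand at the monopoly reserve is at least $k$, then this price satisfies $\phi(p)\ge0$. In that case all four properties and near-optimal welfare hold together.

\section{Impossibility Results}\label{sec:imp}

We now show that the main features of the levy are forced. In this section users are informed and $\ell=0$. We allow any TFM, with any capacity, bid space, advice, randomization or encryption of bids. We assume only that a user of value $0$ is prescribed to submit nothing.

The results use very simple environments, in which a single user ever arrives. We assume that the TFM has the stated properties in each of these environments, whichever block he arrives at. Consider the expected reward of miner $t$ under the prescribed strategies. Denote it by $\rho_\none$ if no bid is ever submitted. Denote it by $\rho_\now(v,r)$ if the user arrives at block $t$ with value $v$ and coin $r$, and by $\rho_\nxt(v)$ if he arrives at block $t+1$ with value $v$.

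Call the TFM \emph{collusion proof with later users} if miner $t$ and a user who arrives at block $t+1$ have no joint deviation that raises the expected sum of their utilities.

\subsection{The Miner Must Be Charged for Later Transactions}

The first lemma adapts the constant-revenue arguments of \citet{CS23} and \citet{GTW24}.

\begin{lemma}\label{lem:const}
If a TFM is on-chain user simple and $1$-strongly collusion proof, then $\rho_\now(v,r)=\rho_\none$ for all $v$ and $r$. If it is also collusion proof with later users, then $\rho_\nxt(v)=\rho_\none$ for all $v$.
\end{lemma}
\begin{proof}
Fix $r$. Let $X(v)$ be the probability that the user is served, and let $U(v)$ be his expected utility. He can follow the prescribed strategy of any other value. So user simplicity says that $U$ satisfies the hypothesis of the first part of Lemma~\ref{lem:myerson}. Collusion proofness says the same of $U(v)+\rho_\now(v,r)$, with the same $X$. The two functions thus differ by a constant. At $v=0$ the user submits nothing, so the constant is $\rho_\none$. The proof for $\rho_\nxt$ is the same, with the user's coins averaged out.
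\end{proof}

\begin{theorem}\label{thm:imp}
Let the user's value be private, with full support on $[0,H]$. Suppose that a TFM is on-chain user simple, $1$-strongly collusion proof and off-chain influence proof. Suppose also that it either settles immediately or is collusion proof with later users. Then it never serves a lone user who is urgent on arrival and has value below $H$.
\end{theorem}
\begin{proof}
In both cases $\rho_\nxt(v)=\rho_\none$ for all $v$. Under immediate settlement this holds by definition, and otherwise it holds by Lemma~\ref{lem:const}.

We use the entry fee of \citet{GTW24}. Miner $t$ complies if the user pays her $\gamma>0$, and submits an empty list otherwise. By user simplicity, he has a best response of the following form. Either he pays and follows the prescribed strategy, or he sits out block $t$. In the second case he either expires or acts like a user who arrives at block $t+1$. The miner's expected reward is $\rho_\now(v,r)$, $\rho_\none$ or $\rho_\nxt(v)$, and these are all equal. Her off-chain gain is therefore $\gamma$ times the probability that he pays.

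Let $U(v)$ and $X(v)$ be the prescribed utility and service probability of the urgent user. He pays whenever $U(v)>\gamma$. So off-chain influence proofness forces $\Pr[U(v)>\gamma]=0$ for every $\gamma>0$. Since $U$ is continuous and the prior has full support, $U$ is identically zero. Finally, $(H-v)X(v)\le U(H)-U(v)=0$.
\end{proof}

The same attack shows how large the charge must be.

\begin{proposition}\label{prop:size}
Suppose that a TFM serves a lone user on arrival at price $p$ whenever his value is at least $p$. Suppose that it is on-chain user simple and $1$-strongly collusion proof, and that it is off-chain influence proof when the value is known to be $H$. Then
\[
\rho_\none-\rho_\nxt(H)\ \ge\ \frac{1-\beta}{\beta}\,(H-p).
\]
\end{proposition}
\begin{proof}
Let the miner charge an entry fee $\gamma\in(0,H-p)$. The urgent user pays it, and the relaxed user waits for block $t+1$. By Lemma~\ref{lem:const}, her off-chain gain is $(1-\beta)\gamma-\beta(\rho_\none-\rho_\nxt(H))$. This must be at most $0$. Let $\gamma$ tend to $H-p$.
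\end{proof}

For the levy mechanism the left side equals $s$. So for $\ell=0$, the threshold in Theorem~\ref{thm:main} is exactly optimal among all reward rules.

\subsection{Coalitions with Later Users}

By Theorem~\ref{thm:imp}, collusion proofness with later users rules out exact off-chain influence proofness. We show that the loss can be made independent of the size of the market. For comparison, a miner who knows the values gains $(1-\beta)\sum_ig_i$ under EIP-1559.

Let $k=\infty$. Suppose that the number of eligible arrivals at each block is Poisson with a known mean $\lambda$, independently of the past. From the point of view of any $c$ arriving users, the number of other eligible arrivals is then again Poisson with mean $\lambda$. As in the Bayesian collusion notion of \citet{GTW24}, we let a coalition choose its bids for block $t+1$ without seeing the other bids for that block.

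\begin{proposition}\label{prop:poisson}
Let $c\ge1$ and $s^*=\frac{1-\beta}{\beta}(H-p)$. There is a polynomial $\psi$ such that $\Levy(p,\infty,\cdot,1)$, with the reward changed to $R-\psi(M_t)$, has the following properties. It is on-chain simple for users and for the miner. It is collusion proof against coalitions of miner $t$, any users pending at block $t$, and up to $c$ users who arrive at block $t+1$. The miner's off-chain gain is at most $c\,s^*$.
\end{proposition}
\begin{proof}
Let $Y$ be Poisson with mean $\lambda$, and let $G(j)=s^*j(j-1)\cdots(j-c)$. Consider the linear map that sends a polynomial $\psi$ to the polynomial $j\mapsto\E[\psi(Y+j)]$. It preserves leading terms, so it is invertible. Choose $\psi$ with $\E[\psi(Y+j)]=G(j)$. For example, $\psi(M)=s^*((M-\lambda)^2-M)$ when $c=1$.

If block $t+1$ contains $j$ transactions besides those of the outside arrivals, the expected levy is $G(j)\ge0$. Under the prescribed strategies, the coalition's later users contribute $j\le c$ transactions, so the expected levy is $0$. The coalition thus minimizes the levy and maximizes each member's surplus by not deviating. This gives collusion proofness and miner simplicity. User simplicity is unchanged.

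By Lemma~\ref{lem:key}, the off-chain gain is at most $\E[s^*J-G(J)]$. The expression inside is at most $c\,s^*$ when $J\le c$, and at most $0$ when $J\ge c+1$.
\end{proof}

\section{Conclusion}

In a single block, a miner's power to censor forces a choice between collusion proofness and off-chain influence proofness. Over a sequence of blocks, censorship shows up as extra demand in the next block, and the protocol can charge for it. This lets EIP-1559 keep its prices, its allocation and its interface while becoming off-chain influence proof. The same charge gives a plaintext mechanism with all four properties for congested finite blocks.

Several questions remain before such a rule could be deployed. We do not treat miners who build nearby blocks or who contract with one another, and such miners would feel the levy as a tax on their own throughput. A spiteful party can cost a miner $s$ by sending one transaction, and Proposition~\ref{prop:size} shows that $s$ must be large when $\beta$ is small. We also hold the base fee fixed, and we prove uniqueness only when some future miner is known to comply. Finally, our finite-block mechanism rations by lottery. We leave open whether a mechanism that ranks users by value can have all four properties.

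\end{document}
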